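\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newtheorem*{thm-main}{Theorem \ref{main-thm}}
\newtheorem*{cor-main}{Corollary \ref{cor-conj}}

\newcommand{\ra}{\rightarrow}
\newcommand{\longra}{\longrightarrow}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On the infinitesimal variation of Hodge structure\\ of sufficiently ample curves}
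\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a conjecture of Gonz\'alez-Alonso and Torelli: on any smooth complex projective surface, every smooth member of a sufficiently ample linear system has an embedded first-order deformation whose infinitesimal variation of Hodge structure has the largest possible rank. The proof studies the poles needed to lift a holomorphic 1-form of the curve to the cotangent bundle of the surface. We show that forms needing few poles move in small families, and that a counterexample would produce a large family of such forms.
\end{abstract}

\section{Introduction}

A basic way to measure a deformation of a smooth complex projective curve $C$ is through its effect on the Hodge structure. To first order, a deformation with Kodaira-Spencer class $\xi \in H^1(C,T_C)$ acts by the cup-product
$$\xi\,\cdot : H^0(C,\omega_C) \longra H^1(C,\caO_C),$$
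whose kernel consists of the 1-forms that extend to the deformation. The rank of this map is called the {\em rank} of $\xi$. On every curve of genus $g$ a general $\xi$ has rank $g$ (see \cite{LP}). Much less is known when the deformation has to preserve some additional structure.

In this article we consider a curve $C$ moving in an ample linear system $|L|$ on a fixed smooth projective surface $S$. The 1-forms of $S$ extend to all such deformations, so the rank is at most $g-q$, where $q$ is the irregularity of $S$. Following Green \cite{Green}, a property is said to hold for {\em sufficiently ample} $L$ if there is an ample line bundle $L_0$ such that it holds whenever $L\otimes L_0^{\vee}$ is ample. Our aim is to prove the following statement.

\begin{conjecture}[Gonz\'alez-Alonso and Torelli, \cite{GT} Conjecture 1.3] \label{conj}
Let $S$ be a smooth projective surface. If $L$ is sufficiently ample, then every smooth curve $C \in |L|$ has a first-order deformation inside $|L|$ of rank $g(C)-q(S)$.
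\end{conjecture}

The case $S=\mP^2$ is a theorem of Favale and Pirola \cite{FP}, based on Macaulay's duality for the Jacobian ring. Gonz\'alez-Alonso and Torelli \cite{GT} extended the method to Green's generalized Jacobian rings and settled the case $S=\mP^1\times\mP^1$. Later Zhang \cite{Zhang} obtained a criterion for curves in Hirzebruch surfaces. As explained in \cite{GT}, their proof makes use of the vector fields of $S$, and the strategy meets an obstruction when the canonical bundle of $S$ is positive enough. To our knowledge the conjecture was not known for any surface of non-negative Kodaira dimension. It should not be confused with the problem of maximal variation in moduli \cite{DH,Bea}, which asks for the generic injectivity of the Kodaira-Spencer map. Note also that it concerns {\em every} smooth member of $|L|$, so one is not free to degenerate $C$.

Our main result is somewhat stronger than the conjecture, since it allows any bounded number of linear conditions on the deformation.

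\begin{thm-main}
Let $S$ be a smooth complex projective surface of irregularity $q$, and let $c \geq 0$ be an integer. If $L$ is sufficiently ample (depending on $S$ and $c$), then for every smooth curve $C \in |L|$ and every linear subspace $V \subseteq H^0(C,N_{C/S})$ of codimension at most $c$, the Kodaira-Spencer class of a general element of $V$ has rank $g(C)-q$.
\end{thm-main}

The paper has two main sections. In Section \ref{sect-forms} we attach to a 1-form $\alpha$ on $C$ a rank $\rho(\alpha)$, which is the number of conditions that an embedded deformation must satisfy in order to preserve $\alpha$. If the theorem fails, an argument of Favale and Pirola gives a family of forms of rank at most about $g/2$, whose dimension is, up to a constant, at least their rank (Lemma \ref{lem-cone}). We say that $\alpha$ is {\em supported} on a divisor $D$ if it lifts to a section of $\Omega^1_{S|C}$ with poles on $D$. We prove a Clifford-type inequality for small divisors on $C$, and deduce that such a family cannot consist of forms with small support (Proposition \ref{prop-small}).

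In Section \ref{sect-produce} we show that the supports are nevertheless small. Let $X \subset C$ be the set of tangency points of $C$ with a general twisted vector field. The rank of a form is, up to a small error, at least the number of its zeros in $X$. When this bound is nearly attained, a Castelnuovo-type argument in rank two produces a small supporting divisor (Proposition \ref{prop-support}). The family above is large enough to contain a form for which the bound is nearly attained. This forces all its members to have small rank, hence small support, and the theorem follows. In particular we obtain the following.

\begin{cor-main}
Conjecture \ref{conj} holds for every smooth complex projective surface.
\end{cor-main}

The facts about points in uniform position that we need are collected in an Appendix.

\section{Differential forms supported on divisors}
\label{sect-forms}

We work over $\mC$. Throughout, $S$ is a smooth projective surface of irregularity $q$, $L$ is an ample line bundle, and $C \in |L|$ is a smooth curve of genus $g$. We use additive notation for line bundles, and the same symbol for a line bundle on $S$ and for its restriction to $C$. Cohomology groups and degrees are taken on $C$ unless $S$ is written explicitly.

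\subsection{General setting}

Write $K=\omega_C$, $N=L_{|C}$ and $\Omega=\Omega^1_{S|C}$, so that $K=K_S+N$. Let $e \in H^1(-N-K)$ be the class of the conormal sequence
$$0 \longra N^{\vee} \longra \Omega \stackrel{\pi}{\longra} K \longra 0,$$
and let $\lambda$ be the linear form on $H^0(N+2K)$ that corresponds to $e$ by Serre duality. Up to sign, the Kodaira-Spencer class of $\tau \in H^0(N)$ is $\xi_{\tau}=\tau e$. Hence the rank of $\xi_{\tau}$ is that of the symmetric bilinear form
$$(\alpha,\beta) \longmapsto \lambda(\tau\alpha\beta)$$
on $H^0(K)$. By the Lefschetz theorem $H^0(S,\Omega_S^1)$ is a $q$-dimensional subspace of $H^0(K)$. Its elements lift to $\Omega$, so they lie in the kernel of all these bilinear forms.

We will fix $\alpha$ instead of $\tau$, and study the class $\alpha e \in H^1(-N)$. The second part of the next definition is the analogue, for this class, of the notion used by Collino and Pirola \cite{CP} for Kodaira-Spencer classes.

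\begin{definition}
The {\em rank} $\rho(\alpha)$ of a form $\alpha \in H^0(K)$ is the rank of the pairing $(\tau,\beta) \mapsto \lambda(\tau\alpha\beta)$ on $H^0(N) \times H^0(K)$.

A {\em lifting} of $\alpha$ is a rational section $\widetilde{\alpha}$ of $\Omega$ such that $\pi(\widetilde{\alpha})=\alpha$. We say that $\alpha$ is {\em supported on} an effective divisor $D$ of $C$ if it has a lifting in $H^0(\Omega(D))$.
\end{definition}

For $\alpha \neq 0$, the subsheaf $E_{\alpha}=\pi^{-1}(\caO_C\cdot\alpha) \subseteq \Omega$ is the extension of $\caO_C$ by $N^{\vee}$ with class $\alpha e$. Its twist $G_{\alpha}=E_{\alpha} \otimes K$ fits into an exact sequence
$$0 \longra K_{S|C} \longra G_{\alpha} \longra K \longra 0,$$
whose connecting homomorphism $H^0(K) \ra H^1(K_S)=H^0(N)^{\vee}$ has rank $\rho(\alpha)$. Therefore
\begin{equation} \label{eq-G}
\det G_{\alpha}=K+K_S \qquad \text{and} \qquad h^0(G_{\alpha}) \geq g-\rho(\alpha).
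\end{equation}

The following comparison of rank and support is modelled on the one proved in \cite{BGN} for deformations.

\begin{lemma} \label{lem-rank}
If $\alpha \neq 0$ has a lifting with polar divisor $D$, then
$$\deg D - h^0(D)-h^0(K_S+D) \leq \rho(\alpha) \leq \deg D.$$
\end{lemma}
\begin{proof}
The lifting is a rational section of $E_{\alpha}$ that maps to $1 \in \caO_C$. Locally it is the sum of a regular section of $E_{\alpha}$ and a rational section of $N^{\vee}$, so its polar divisor as a section of $E_{\alpha}$ is also $D$. It thus spans a line subbundle $\caO_C(-D) \subset E_{\alpha}$, and we get an exact sequence
$$0 \longra K(-D) \longra G_{\alpha} \longra K_{S|C}(D) \longra 0.$$
All sections of $K-D$ lift to $G_{\alpha}$, which gives the upper bound. By (\ref{eq-G}) and Riemann-Roch,
$$g-\rho(\alpha) \leq h^0(G_{\alpha}) \leq g-1-\deg D+h^0(D)+h^0(K_S+D),$$
which gives the lower bound.
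\end{proof}

We now describe what happens when the rank $g-q$ is not attained. The argument is in essence due to Favale and Pirola \cite{FP} (see also \cite{GT}).

\begin{lemma} \label{lem-cone}
Let $V \subseteq H^0(N)$ be a subspace of codimension at most $c$, and suppose that $\xi_{\tau}$ has rank less than $g-q$ for all $\tau \in V$. Then there are a closed irreducible cone $Y \subseteq H^0(K)$ and an integer $w$, with $0 \leq w \leq g/2$, such that
\begin{enumerate}
\item $Y \cap H^0(S,\Omega_S^1)=\{0\}$,
\item $\dim Y > w$, and
\item $\rho(\alpha) \leq w+c$ for every $\alpha \in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a complement $P$ of $H^0(S,\Omega_S^1)$ in $H^0(K)$. Over the open subset of $V$ where the rank of $\xi_{\tau}$ is maximal, the spaces $P \cap \ker(\xi_{\tau}\,\cdot)$ form a vector bundle of positive rank. Let $Y \subseteq P$ be the closure of the image of its total space. It is an irreducible cone satisfying 1.

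Let $\rho_V(\alpha)$ be the rank of $(\tau,\beta) \mapsto \lambda(\tau\alpha\beta)$ on $V \times H^0(K)$, and let $w$ be its maximum on $Y$, which is attained on a dense open subset. Since $\rho \leq \rho_V+c$, we have 3. The total space has dimension greater than $\dim V$. Its fibre over a general $\alpha \in Y$ lies in a linear subspace of $V$ of codimension $w$. This gives 2.

It remains to bound $w$. If $\alpha(\tau)$ is a local section of the vector bundle, then $\lambda(\tau\alpha(\tau)^2)=0$. Differentiating in the direction of $\sigma \in V$, and using that $\lambda(\tau\alpha(\tau)\beta)=0$ for all $\beta$, we get $\lambda(\sigma\alpha(\tau)^2)=0$. Hence $\lambda(\sigma\alpha^2)=0$ for all $\sigma \in V$ and $\alpha \in Y$. Differentiating this identity at a general point $\alpha \in Y$ gives $\lambda(\sigma\alpha\beta)=0$ for all $\sigma \in V$ and $\beta \in T_{\alpha}Y$. Thus $w<\dim Y \leq g-w$.
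\end{proof}

\begin{example} \label{ex-fermat}
Forms of very small rank do exist on special curves. Let $C \subset \mP^2$ be the Fermat curve of degree $d \geq 5$, with Jacobian ring $\mC[x,y,z]/(x^{d-1},y^{d-1},z^{d-1})$, and let $\alpha$ correspond to $x^{d-3}$. Then $\rho(\alpha)$ is the number of non-zero monomials of degree $2d-3$ divisible by $x^{d-3}$, which is $2d-5$. Moreover $\lambda(\sigma\alpha^2)=0$ for all $\sigma$. So the contradiction we seek has to come from the dimension of $Y$.
\end{example}

\subsection{The case of sufficiently ample curves}

We first fix some numerical conventions, which remain in force until the end of Section \ref{sect-produce}. Fix an integer $c \geq 0$, and a very ample line bundle $H$ on $S$ such that $T_S(H)$ is globally generated and $H-K_S$ is very ample. Then $\Omega$ is a subbundle of a direct sum of copies of $H$. A general projection to two copies is injective as a map of sheaves, so
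\begin{equation} \label{eq-omega}
h^0(\Omega(D)) \leq 2h^0(H+D)
\end{equation}
for any divisor $D$ on $C$.

Put $m=10^6$ (we make no attempt to optimize constants). The group $\Pic(S)/m\Pic(S)$ is finite, because $\Pic^0(S)$ is divisible. Fix a finite set $\caR$ of representatives, and write
$$L=mB+R \quad \text{with } R \in \caR, \qquad \mu=\tfrac{1}{2}B^2.$$
Given any integer $a>0$, if $L$ is sufficiently ample then $B-aH$ is ample. {\em From now on we assume that $B-aH$ is ample, with $a$ larger than a bound that depends only on $S$, $H$, $\caR$ and $c$.}

We write $o(\mu)$ for any quantity bounded in absolute value by a constant times $B \cdot H$, where the constant depends only on these same data. Since $2\mu \geq a\,B\cdot H$, such a quantity is an arbitrarily small fraction of $\mu$ once $a$ is large, uniformly in $L$ and $C$. For instance,
\begin{equation} \label{eq-degrees}
g=m^2\mu+o(\mu), \qquad \deg N=2m^2\mu+o(\mu), \qquad \deg B=2m\mu+o(\mu).
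\end{equation}

\begin{lemma} \label{lem-num}
Let $1 \leq j \leq m-1$, and let $F=i_1H+i_2K_S+i_3R$ with $|i_1|,|i_2|,|i_3| \leq 2$. Then:
\begin{enumerate}
\item $jB+F$ is very ample on $S$.
\item The restriction $H^0(S,jB+F) \ra H^0(jB+F)$ is an isomorphism, and both spaces have dimension $j^2\mu+o(\mu)$.
\item The restriction $H^0(S,\Omega_S^1) \ra H^0(\Omega)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Fujita's vanishing theorem (\cite{Laz}, Theorem 1.4.35) says that for a coherent sheaf $\caF$ on $S$ and $a$ large enough, $H^i(S,\caF(aH+P))=0$ for all $i>0$ and all nef line bundles $P$. We apply it to finitely many sheaves. Together with Castelnuovo-Mumford regularity, it shows that $jB+F-H$ is globally generated, which gives 1. Together with Serre duality, it gives $H^i(S,jB+F-L)=0$ for $i=0,1$, and $H^1(S,\Omega_S^1(-L))=0$. This proves the claims about restrictions. The dimension follows from Riemann-Roch on $S$, since $jB+F$ has no higher cohomology.
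\end{proof}

Since $K=mB+R+K_S$, we have in particular
\begin{equation} \label{eq-h0K}
h^0(K+2H-jB)=(m-j)^2\mu+o(\mu) \qquad \text{for } 0 \leq j \leq m-1,
\end{equation}
the case $j=0$ being Riemann-Roch on $C$.

The next result is a strong Clifford inequality for divisors cut out by curves that are much smaller than $C$. It is important that it contains no term $o(\mu)$.

\begin{lemma} \label{lem-clifford}
Put $B'=\frac{m}{25}B$, and let $D$ be an effective divisor on $C$ with $h^0(B'-D)>0$. Then
$$h^0(H+D) \leq H^2+2+\tfrac{1}{10}\deg D.$$
Furthermore, if $h^0(H+D)>h^0(H)$, then $\deg D \geq a$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-num} there is $u \in H^0(S,B')$ whose restriction to $C$ is non-zero and vanishes on $D$. For $f \in H^0(H+D)$, the section $uf$ extends uniquely to a section of $H+B'$ on $S$. Dividing by $u$, we identify $H^0(H+D)$ with a space $\Lambda$ of rational sections of $H$ on $S$. Let $U$ be the smallest effective divisor on $S$ such that $\Lambda \subseteq H^0(S,H+U)$. It is contained in the divisor of $u$.

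Recall that a non-degenerate irreducible surface in $\mP^r$ has degree at least $r-1$. If $U=0$, this gives $h^0(H+D)=h^0(H) \leq h^0(S,H) \leq H^2+2$, and we are done.

Assume $U \neq 0$. Since $0<U\cdot B' \leq (B')^2$, the Hodge index theorem gives $U^2 \leq U \cdot B'$. As $B'-2H$ is ample, we get
\begin{equation} \label{eq-U}
U^2+2H\cdot U \leq 2B'\cdot U.
\end{equation}
Let $f \in \Lambda$ be general, and let $\Gamma \in |H+U|$ be its divisor. By the minimality of $U$, the curves $\Gamma$ and $U$ have no common component, and neither of them contains $C$. The system $|H+U|$ contains both $\Gamma$ and $U+|H|$. So it has no fixed component, and it maps $S$ birationally onto a surface of degree at most $(H+U)^2$. Therefore
\begin{equation} \label{eq-h0U}
h^0(H+D) \leq h^0(S,H+U) \leq (H+U)^2+2 \leq H^2+2+2B'\cdot U.
\end{equation}

On the other hand, the order of the pole of $f_{|C}$ at a point $x \in C$ is
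$$(U\cdot C)_x-\min\{(U\cdot C)_x,(\Gamma\cdot C)_x\}.$$
The minimum is the length at $x$ of the scheme $U \cap \Gamma \cap C$, so it is at most $(U\cdot\Gamma)_x$. Moreover $L-22B'=\frac{3m}{25}B+R$ is ample. Summing over $x$ and using (\ref{eq-U}), we obtain
$$\deg D \geq L\cdot U-U\cdot(H+U) \geq 20B'\cdot U.$$
Together with (\ref{eq-h0U}) this proves the inequality. It also gives $\deg D \geq B\cdot U \geq aH\cdot U \geq a$.
\end{proof}

We can now show that forms with small support move in small families.

\begin{proposition} \label{prop-small}
Let $Y \subseteq H^0(K)$ be an irreducible subvariety not contained in $H^0(S,\Omega_S^1)$. Suppose that every form in $Y$ is supported on some divisor of $|\frac{m}{50}B|$. Then a general $\alpha \in Y$ satisfies
$$\rho(\alpha) \geq \dim Y+c.$$
\end{proposition}
\begin{proof}
For $\alpha \in Y$, consider the vector space of pairs
$$(t,\vartheta) \in H^0\left(\tfrac{m}{50}B\right) \oplus H^0\left(\Omega\left(\tfrac{m}{50}B\right)\right) \quad \text{such that} \quad \pi(\vartheta)=t\alpha.$$
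It is non-zero by hypothesis. Any non-zero pair has $t \neq 0$, because $\frac{m}{50}B-N$ has negative degree. These spaces form a vector bundle over a dense open subset of $Y$. Hence, on a small analytic open subset $Y^o$ of the smooth locus of $Y$, disjoint from $H^0(S,\Omega_S^1)$ and on which $\rho$ takes its generic value, we can choose a non-zero pair depending holomorphically on $\alpha$.

The liftings $\widetilde{\alpha}=\vartheta/t$ form a meromorphic section of $\Omega$ on $Y^o \times C$. Let $\caD$ be its polar divisor. Locally $\widetilde{\alpha}=s/f$, where $f$ is an equation of $\caD$ and $s$ is a holomorphic section. The common zeros of $s$ and $f$ have codimension at least two. So after shrinking $Y^o$ we may assume that $\caD$ cuts on each $\{\alpha\} \times C$ exactly the polar divisor of $\widetilde{\alpha}$.

Fix $\alpha \in Y^o$ and let $D$ be this polar divisor. Since $t^2$ vanishes on $2D$, Lemma \ref{lem-clifford} applies to both $D$ and $2D$. The derivative of $\widetilde{\alpha}$ in the direction of $\beta \in T_{\alpha}Y \subseteq H^0(K)$ is locally $(f\,\partial_{\beta}s-s\,\partial_{\beta}f)/f^2$. It is a section of $\Omega(2D)$, and its image under $\pi$ is $\beta$. Hence, by (\ref{eq-omega}) and Lemma \ref{lem-clifford},
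$$\dim Y \leq h^0(\Omega(2D)) \leq 2(H^2+2)+\tfrac{2}{5}\deg D.$$
Since $H$ and $H-K_S$ are effective on $C$, Lemmas \ref{lem-rank} and \ref{lem-clifford} give
$$\rho(\alpha) \geq \deg D-2h^0(H+D) \geq \tfrac{4}{5}\deg D-2(H^2+2).$$
Therefore $\rho(\alpha)-\dim Y \geq \frac{2}{5}\deg D-4(H^2+2)$.

Finally, $D \neq 0$ by Lemma \ref{lem-num}.3, because $\alpha$ does not come from $S$. As $\Omega$ is a subbundle of a direct sum of copies of $H$, some component of $\widetilde{\alpha}$ is a section of $H+D$ with an actual pole. Lemma \ref{lem-clifford} then gives $\deg D \geq a$, and the result follows for $a$ large.
\end{proof}

\section{Tangency points and supporting divisors}
\label{sect-produce}

Lemma \ref{lem-cone} only provides forms of rank at most about $g/2$, which is too large to apply the previous results directly. In this section we give a criterion for a form to have small support, in terms of its zeros on a suitable finite set.

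\subsection{Tangency points of a twisted vector field}

A section $\theta \in H^0(S,T_S(2H))$ defines a map $\theta: \Omega \ra \caO_C(2H)$. Its restriction to $N^{\vee}$ is a section of $N+2H$, which vanishes where $\theta$ is tangent to $C$. These sections form a very ample linear system on $C$. Indeed, the sections of $T_S(H)$ give a subsystem of $|N+H|$ without base points, and we may multiply it by $H^0(S,H)$.

\begin{definition}
Fix a general $\theta \in H^0(S,T_S(2H))$. The {\em tangency divisor} $X \in |N+2H|$ is the zero divisor of $\theta_{|N^{\vee}}$.
\end{definition}

Since $\theta$ is general, it has no zeros on $C$ and $X$ is reduced. Moreover $\deg X>2g-2$, so no non-zero section of $K$ or of $K-\frac{m}{4}B$ vanishes on $X$. By Lemma \ref{lem-num} we have $h^0(K-\frac{m}{4}B)=\frac{9}{16}m^2\mu+o(\mu)>g/2$. The Uniform Position Theorem (Theorem \ref{thm-upt}) therefore gives the following two properties.
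\begin{itemize}
\item[(X1)] Any $g$ points of $X$ impose independent conditions on $H^0(K)$.
\item[(X2)] Any set of at most $g/2$ points of $X$ imposes independent conditions on $H^0(K-\frac{m}{4}B)$.
\end{itemize}

\begin{lemma} \label{lem-W}
Let $W \subseteq X$ be a set of at most $g/2$ points, and let $F=K+iH-jB$ with $|i| \leq 2$ and $0 \leq j<m/4$. Then:
\begin{enumerate}
\item $h^0(F-W)=h^0(F)-\deg W$, and $F-W$ is globally generated.
\item $H^0(K-F+W)=H^0(K-F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=F_0+F_1$, with $F_0=K-\frac{m}{4}B$ and $F_1=(\frac{m}{4}-j)B+iH$. Both are very ample. Given $x \in C$, choose $h \in H^0(F_1)$ with a simple zero at $x$ and no zero on $W \setminus \{x\}$. By (X2), the space $h\cdot H^0(F_0)$ maps onto the kernel of $H^0(F_{|W+x}) \ra H^0(F_{|x})$. Since $F$ is globally generated, $H^0(F) \ra H^0(F_{|W+x})$ is surjective. As $x$ is arbitrary, this proves 1, and 2 follows by Riemann-Roch.
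\end{proof}

\begin{lemma} \label{lem-phi}
Let $\alpha \in H^0(K)$ be a non-zero form vanishing on a subset $W \subseteq X$, and put $Q=K+2H-W$. Then there is a map $\varphi: G_{\alpha} \ra Q$ that induces injections
$$H^0(G_{\alpha}(-jB)) \longra H^0(Q-jB) \qquad \text{for all } j \geq 0.$$
\end{lemma}
\begin{proof}
Let $W^+ \supseteq W$ be the set of all zeros of $\alpha$ in $X$. By (X1) it has fewer than $g$ points, and they impose independent conditions on $H^0(K)$. Thus $h^0(W^+)=1$.

Let $\varphi$ be the composition of $G_{\alpha} \subseteq \Omega \otimes K$ with $\theta$. The image of the fibre of $E_{\alpha}$ at $x$ in the fibre of $\Omega$ is everything if $\alpha(x) \neq 0$, and it is the conormal line if $\alpha(x)=0$. Hence $\varphi$ vanishes exactly at the points of $W^+$. It does so to order one, because $X$ is reduced. Therefore the image of $\varphi$ is the line bundle $K+2H-W^+$, which is a subsheaf of $Q$, and by (\ref{eq-G}) its kernel is the line bundle $W^+-(2H-K_S)$. The latter has no sections, since $2H-K_S$ is very ample and $h^0(W^+)=1$. The same is then true for its twists by $-jB$.
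\end{proof}

\subsection{Forms of nearly minimal rank}

Lemma \ref{lem-phi} bounds the rank of a form from below. The next proposition shows that the bound can only be approached by forms with small support.

\begin{proposition} \label{prop-support}
Let $\alpha \in H^0(K)$ be a non-zero form vanishing on a (possibly empty) set $W \subseteq X$ of at most $g/2$ points. Then:
\begin{enumerate}
\item $\rho(\alpha) \geq \deg W+o(\mu)$.
\item If $\rho(\alpha) \leq \deg W+\frac{1}{2}k^2\mu$ for some integer $k$ with $5 \leq k \leq m/20$, then $\alpha$ is supported on a divisor of $|2kB|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $G=G_{\alpha}$, and let $\varphi: G \ra Q$ be as in Lemma \ref{lem-phi}. By (\ref{eq-h0K}) and Lemma \ref{lem-W},
\begin{equation} \label{eq-h0Q}
h^0(Q-jB)=(m-j)^2\mu-\deg W+o(\mu) \qquad \text{for } 0 \leq j<m/4.
\end{equation}
Define
$$\delta_j=h^0(Q-jB)-h^0(G(-jB)),$$
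which is non-negative by Lemma \ref{lem-phi}. From (\ref{eq-G}), (\ref{eq-degrees}) and (\ref{eq-h0Q}) we get
$$0 \leq \delta_0 \leq \rho(\alpha)-\deg W+o(\mu).$$
This proves 1. Under the hypothesis of 2 it gives $\delta_0 \leq \frac{1}{2}k^2\mu+o(\mu)$. We prove 2 in three steps.

\medskip
\noindent{\em Step 1: Bounding $\delta_k$.}

Let $Z \in |B|$ be a general divisor on $C$, given by a section $z$. It consists of $n=2m\mu+o(\mu)$ distinct points. Let $V_j$ be the image of $H^0(G(-jB))$ in $H^0(G(-jB)_{|Z})$. Its dimension is
$$v_j=h^0(G(-jB))-h^0(G(-(j+1)B)),$$
so (\ref{eq-h0Q}) gives
\begin{equation} \label{eq-delta}
\delta_{j+1}-\delta_j=v_j-(2m-2j-1)\mu+o(\mu) \qquad \text{for } 0 \leq j \leq k.
\end{equation}

Choose $h \in H^0(B-K_S)$ without zeros on $Z$. Since $\det G=K+K_S$, the formula
$$(s,s') \longmapsto \sum_{x \in Z} \operatorname{Res}_x \frac{h\,(s\wedge s')}{z}$$
defines a non-degenerate skew form on the $2n$-dimensional space $H^0(G_{|Z})$. By the residue theorem $V_0$ is isotropic, so $v_0 \leq n$. Multiplying by a section of $jB$ without zeros on $Z$, we get $v_j \leq v_0 \leq n$. Hence $\delta_{j+1}-\delta_j \leq (2j+1)\mu+o(\mu)$, and
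\begin{equation} \label{eq-deltak}
\delta_k \leq \delta_0+k^2\mu+o(\mu) \leq \tfrac{3}{2}k^2\mu+o(\mu).
\end{equation}
In particular $h^0(G(-kB)) \geq \left((m-k)^2-\frac{1}{2}m^2-\frac{3}{2}k^2\right)\mu+o(\mu)>0$.

\medskip
\noindent{\em Step 2: The sections of $G(-kB)$ generate a subsheaf of rank one.}

Suppose that they generate a subsheaf of rank two. Since $Z$ is general, for each $1 \leq j \leq k$ the space $V_j$ maps onto the fibre of $G(-jB)$ at every point of $Z$. Let $U_j$ be the image of $H^0(jB)$ in $H^0(\caO_Z(jB))$. Its dimension is
$$u_j=h^0(jB)-h^0((j-1)B)=(2j-1)\mu+o(\mu),$$
and by Theorem \ref{thm-upt} any $u_j$ points of $Z$ impose independent conditions on it. The product $U_j \cdot V_j$ lies in $V_0$, so it has dimension at most $n$. Lemma \ref{lem-castelnuovo} then gives
$$v_j \leq n-2(u_j-1)=(2m-4j+2)\mu+o(\mu).$$
By (\ref{eq-delta}) we have $\delta_{j+1}-\delta_j \leq (3-2j)\mu+o(\mu)$ for $1 \leq j \leq k$, while $\delta_1-\delta_0 \leq \mu+o(\mu)$ by Step 1. Adding up,
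$$0 \leq \delta_{k+1} \leq \delta_0+(1+2k-k^2)\mu+o(\mu) \leq \left(1+2k-\tfrac{1}{2}k^2\right)\mu+o(\mu).$$
The right-hand side is negative for $k \geq 5$, a contradiction.

\medskip
\noindent{\em Step 3: Constructing the lifting.}

By the previous steps there is a line subbundle $A \subset G$ with $H^0(A-kB)=H^0(G(-kB)) \neq 0$. The map $\varphi$ is injective on these sections, so it identifies $A$ with $Q-\Delta$ for some effective divisor $\Delta$. By construction, $H^0(Q-kB-\Delta)$ has codimension $\delta_k$ in $H^0(Q-kB)$.

Since $3k<m/4$, the bundle $Q-3kB$ is globally generated by Lemma \ref{lem-W}. Choose a section of it without zeros on $\Delta$. Multiplication by this section gives a linear map
$$H^0(2kB) \longra H^0(Q-kB)/H^0(Q-kB-\Delta)$$
with kernel $H^0(2kB-\Delta)$. The source has dimension $4k^2\mu+o(\mu)$, so the kernel is non-zero by (\ref{eq-deltak}). Thus there is a non-zero map from $Q-2kB$ to $A \subset G$, that is, a non-zero section of $E_{\alpha}(2kB-2H+W)$. Multiplying by a section of $2H$, we obtain a non-zero section of $E_{\alpha}(2kB+W)$. Its images
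$$t \in H^0(2kB+W) \qquad \text{and} \qquad \vartheta \in H^0(\Omega(2kB+W))$$
satisfy $\pi(\vartheta)=t\alpha$. Moreover $t \neq 0$, because $2kB+W-N$ has negative degree by (\ref{eq-degrees}).

It remains to remove the poles on $W$. By Lemma \ref{lem-W}.2 we have
$$H^0(2kB+W)=H^0(2kB) \qquad \text{and} \qquad H^0(2kB+H+W)=H^0(2kB+H).$$
The first equality shows that $t \in H^0(2kB)$. The second shows that $\vartheta \in H^0(\Omega(2kB))$, because $\Omega$ is a subbundle of a direct sum of copies of $H$. Hence $\vartheta/t$ is a lifting of $\alpha$ whose poles are bounded by the divisor of $t$ in $|2kB|$.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem} \label{main-thm}
Let $S$ be a smooth complex projective surface of irregularity $q$, and let $c \geq 0$ be an integer. If $L$ is sufficiently ample (depending on $S$ and $c$), then for every smooth curve $C \in |L|$ and every linear subspace $V \subseteq H^0(C,N_{C/S})$ of codimension at most $c$, the Kodaira-Spencer class of a general element of $V$ has rank $g(C)-q$.
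\end{theorem}
\begin{proof}
The rank is at most $g-q$ and is lower semicontinuous, so it is enough to find one element of $V$ of that rank. Suppose that there is none, and let $Y$ and $w$ be given by Lemma \ref{lem-cone}.

Choose a subset $W \subseteq X$ of $w$ points. Since $Y$ is a closed cone of dimension greater than $w$, it contains a non-zero form $\alpha_0$ vanishing on $W$. We have $\rho(\alpha_0) \leq \deg W+c$. So Proposition \ref{prop-support}.2 applies with $k=5$, and $\alpha_0$ is supported on a divisor of $|10B|$. By Lemma \ref{lem-rank} and (\ref{eq-degrees}),
$$\rho(\alpha_0) \leq 20m\mu+o(\mu).$$
Proposition \ref{prop-support}.1 now gives $w \leq 20m\mu+o(\mu)$. Therefore {\em every} $\alpha \in Y$ satisfies
$$\rho(\alpha) \leq w+c \leq 21m\mu.$$

We apply Proposition \ref{prop-support}.2 a second time, to an arbitrary non-zero $\alpha \in Y$, with the empty set in place of $W$ and with $k=m/100=10^4$. This is allowed because $\frac{1}{2}k^2=50m$. We conclude that every form in $Y$ is supported on a divisor of $|\frac{m}{50}B|$. By Proposition \ref{prop-small}, a general $\alpha \in Y$ has
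$$\rho(\alpha) \geq \dim Y+c>w+c,$$
which contradicts Lemma \ref{lem-cone}.
\end{proof}

\begin{corollary} \label{cor-conj}
Conjecture \ref{conj} holds for every smooth complex projective surface.
\end{corollary}
\begin{proof}
The first-order deformations of $C$ inside $|L|$ form the image $V$ of $H^0(S,L)$ in $H^0(C,N_{C/S})$. The quotient by $V$ injects into $H^1(S,\caO_S)$, so Theorem \ref{main-thm} applies with $c=q$.
\end{proof}

If $S$ is a K3 surface, then $N \cong K$. Up to a scalar, the form $\alpha \mapsto \lambda(\alpha^3)$ is the cubic attached by Donagi and Markman \cite{DM} to the Lagrangian family of Jacobians over $|L|$. Its Hessian matrix at $\tau$ is a non-zero multiple of the matrix of $\xi_{\tau}$, so we obtain the following.

\begin{corollary}
If $L$ is a sufficiently ample line bundle on a K3 surface, then at every smooth curve of $|L|$ the Hessian of the Donagi-Markman cubic is not identically zero.
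\end{corollary}

\begin{remark}
Ampleness alone is not enough in Corollary \ref{cor-conj}. On a del Pezzo surface of degree one given by $y^2=x^3+f_6(s,t)$, all smooth anticanonical curves are isomorphic elliptic curves, so the rank is $0$ while $g-q=1$. The dependence on $c$ in Theorem \ref{main-thm} cannot be removed either. By Example \ref{ex-fermat}, the Fermat curve of degree $d$ has a space of embedded deformations of codimension $2d-5$ none of which has rank $g$.
\end{remark}

\section{Appendix: Points in uniform position}

We recall here the theorem of Harris used in Section \ref{sect-produce}, and prove the rank-two version of Castelnuovo's lemma on products of linear series that was needed in Proposition \ref{prop-support}.

\begin{theorem}[Uniform Position Theorem, \cite{ACGH} Chapter III, \S 1] \label{thm-upt}
Let $C$ be a smooth complex projective curve, $F$ a line bundle on $C$, and $U \subseteq H^0(C,F)$ a subspace. Let $Z$ be a general member of a very ample (not necessarily complete) linear system on $C$, and let $u$ be the rank of $U \ra H^0(F_{|Z})$. Then any $u$ points of $Z$ impose independent conditions on $U$.
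\end{theorem}

\begin{lemma} \label{lem-castelnuovo}
Let $Z$ be a set of $n$ points, and let $G_x$ be a two-dimensional vector space for each $x \in Z$. Let $U \subseteq \mC^Z$ be a subspace of dimension $u \geq 1$ on which any $u$ coordinates are linearly independent. Let $V \subseteq \bigoplus_{x \in Z} G_x$ be a subspace that maps onto each $G_x$. If the span $U \cdot V$ of the pointwise products has dimension at most $n$, then
$$\dim (U \cdot V) \geq \dim V+2(u-1).$$
\end{lemma}
\begin{proof}
Put $v=\dim V$. A general element of $U$ has no zeros, so $v \leq n$. There is a subset $I \subseteq Z$ of at most $v-1$ points such that $V$ injects into $\bigoplus_{x \in I}G_x$. Indeed, the first point imposes two conditions on $V$, and each further point can be chosen to impose at least one new condition.

Choose $J \subseteq Z \setminus I$ with $|J|=\min\{u-1,\,n-v+1\}$. Since $|J|<u$, there is $y \in U$ that vanishes on $J$ and nowhere else. The subspace $yV \subseteq U \cdot V$ has dimension $v$, and it lies in the kernel of the projection
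$$U \cdot V \longra \bigoplus_{x \in J} G_x.$$
This projection is surjective, because $U$ maps onto $\mC^J$ and $V$ maps onto each $G_x$. Hence $\dim(U \cdot V) \geq v+2|J|$. If $|J|=n-v+1$, this is at least $2n-v+2>n$, contrary to the hypothesis. So $|J|=u-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\em Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso and J. C. Naranjo, {\em Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018), 297--308.

\bibitem{Bea} A. Beauville, {\em Maximal variation of linear systems}, arXiv:2511.22329.

\bibitem{CP} A. Collino and G. P. Pirola, {\em The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.

\bibitem{DM} R. Donagi and E. Markman, {\em Cubics, integrable systems, and Calabi-Yau threefolds}, Israel Math. Conf. Proc. 9 (1996), 199--221.

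\bibitem{DH} Y. Dutta and D. Huybrechts, {\em Maximal variation of curves on K3 surfaces}, Tunis. J. Math. 4 (2022), 443--464.

\bibitem{FP} F. F. Favale and G. P. Pirola, {\em Infinitesimal variation functions for families of smooth varieties}, arXiv:2108.02157.

\bibitem{GT} V. Gonz\'alez-Alonso and S. Torelli, {\em General infinitesimal variations of Hodge structure of ample curves in surfaces}, arXiv:2402.15158.

\bibitem{Green} M. L. Green, {\em The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. 55 (1985), 135--156.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem{LP} Y. Lee and G. P. Pirola, {\em On rational maps from the product of two general curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1139--1152.

\bibitem{Zhang} J. Zhang, {\em Trigonal curve with trigonal deformation of maximal rank}, arXiv:2506.11450.

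\end{thebibliography}

\end{document}
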